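\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LOT}{\mathrm{LOT}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title[The deformation detour complex]{A direct proof of the Branson--Gover
theorem on the deformation detour complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branson and Gover showed that, on an obstruction-flat manifold of even
dimension $n\geq 4$, the linearised obstruction tensor is the middle operator
of a conformally invariant, formally self-adjoint complex, which is elliptic
in Riemannian signature. We deduce this from the equation defining the
obstruction tensor. The proof needs no Q-curvature, no variational principle
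and no Bernstein--Gelfand--Gelfand resolution.
\end{abstract}
\maketitle

\section{Introduction}

In even dimensions $n\geq 4$, the attempt to realise a conformal structure as
the boundary at infinity of an Einstein metric, by a smooth power series,
generally fails at a finite order. The failure is measured by the
\emph{obstruction tensor} $\cB$ of Fefferman and Graham \cite{FGast}, which
for $n=4$ is a multiple of the Bach tensor. Branson and Gover \cite{BG} found
that, when $\cB=0$, its linearisation $B$ joins the conformal Killing operator
and its adjoint to form a complex, the \emph{deformation detour complex}.

Their proof rests on two substantial results. For the self-adjointness of $B$
it uses the theorem of Graham and Hirachi \cite{GrH} that $\cB$ is a multiple
of the gradient of $\int Q$. That theorem in turn uses the Graham--Zworski
identification of $\int Q$ with the logarithmic term of a volume expansion
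\cite{GZ}. It then varies this term by a method of Anderson \cite{An}, using
metrics that themselves contain logarithms (see also \cite{HSS}). For
ellipticity, Branson and Gover factor the leading part of $B$ through the
linearised Weyl curvature and appeal to the resolution governing conformally
flat deformations \cite{GG}.

Here we remove both of these inputs. On differentiating the equation that
defines $\cB$, one finds that $\int\langle Bh,k\rangle$ is the coefficient of
$x^{-1}$ in the corresponding pairing for the linearised Einstein operator in
one dimension higher, where $x$ is the extra coordinate. The latter pairing is
symmetric up to a divergence. As the derivative of a Laurent series has no
$x^{-1}$ term, $B$ is formally self-adjoint. For ellipticity it is enough to
evaluate the symbol of $B$ on transverse trace-free tensors, and there it is a
non-zero scalar.

The use of Green's identity in a Poincar\'e metric to prove self-adjointness
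comes from work of Graham and Zworski \cite{GZ} and of Fefferman and Graham
\cite[Proposition 3.3]{FGQ} on the conformal powers of the Laplacian. Case and
Yan \cite{CY} argue similarly for bidifferential operators. Our contribution
is to apply this idea directly to the linearised defining equation of $\cB$,
where it needs neither gauge fixing of the Einstein operator nor logarithmic
terms. The form of $B$ on transverse trace-free tensors is known at flat
metrics \cite{AV} and at Einstein metrics \cite{Ma}, and testing symbols on
such tensors is a standard device (see e.g.\ \cite{De}). The opening paragraph
of our proof, on invariance, is the argument of \cite{BG}.

\section{The detour complex from the Einstein equation}

Let $(M,g)$ be a smooth pseudo-Riemannian manifold of even dimension
$n\geq 4$. It need not be compact or orientable: $dv_g$ denotes the volume
density, and formal adjoints are defined using compactly supported sections.
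We denote by $T$ the tangent bundle, identified with $T^*$ by $g$, and by
$S^2_0T^*$ the bundle of trace-free symmetric 2-tensors. The same symbols
stand for their spaces of sections. The conformal Killing operator and its
formal adjoint are
\[
K_0X=\cL_Xg-\tfrac2n(\Div X)g,\qquad (K_0^*k)_b=-2\nabla^ak_{ab}.
\]
Put $\Delta=\nabla^a\nabla_a$. At any metric, in any dimension, the
linearisation of the Ricci tensor is given by the classical formula
\begin{equation}\label{ric}
2(\Ric'H)_{ab}=-\Delta H_{ab}+\nabla^c\nabla_aH_{bc}+\nabla^c\nabla_bH_{ac}
-\nabla_a\nabla_b\tr H .
\end{equation}

We recall the definition of the obstruction tensor, in the form given in
\cite[Theorem 2.1 and its proof]{GrH}. A tensor is \emph{natural} if it is
given by a universal polynomial in $g$, $g^{-1}$, the curvature and its
covariant derivatives. Near $x=0$ in $M\times[0,\infty)$, we write $O(x^m)$
for $x^m$ times a tensor that is smooth up to $x=0$. There are natural
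symmetric 2-tensors $g_2,g_4,\dots,g_n$ and $\cB=\cB^g$ on $M$ such that the
metric
\[
g_+=x^{-2}(dx^2+g_x),\qquad g_x=g+x^2g_2+\dots+x^ng_n,
\]
satisfies
\begin{equation}\label{def}
\Ric(g_+)+ng_+=x^{n-2}\cB+O(x^{n-1}),\qquad \tr_g\cB=0 .
\end{equation}
This defines $\cB$. The tensor of \cite{GrH} is $c_n\cB$, where
$c_n=2^{n-2}((n/2-1)!)^2/(n-2)$; the normalisation has no effect on the
theorem below. The same reference records the two familiar formulae
\begin{align}
\cB^{e^{2\Upsilon}g}&=e^{(2-n)\Upsilon}\cB^g,\label{cov}\\
c_n\cB&=\Delta^{n/2-2}(\Delta P-\nabla\nabla\tr P)+\LOT.\label{lead}
\end{align}
Here $\Upsilon$ is any smooth function,
$P=\frac1{n-2}\bigl(\Ric-\frac{\tr\Ric}{2(n-1)}g\bigr)$ is the Schouten
tensor, and $\LOT$ involves fewer than $n$ derivatives of $g$. We quote these
two formulae only for brevity: the remarks after the proof derive from
\eqref{def} all that we use of them. Finally, for a symmetric 2-tensor $h$,
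set $Bh=B^gh=\partial_t|_{t=0}\,\cB^{g+th}$.

\begin{theorem}[Branson--Gover \cite{BG}]\label{main}
Suppose that $\cB^g=0$ on $M$. Then
\begin{equation}\label{seq}
T\stackrel{K_0}{\longrightarrow}S^2_0T^*\stackrel{B}{\longrightarrow}
S^2_0T^*\stackrel{K_0^*}{\longrightarrow}T
\end{equation}
is a formally self-adjoint complex, and its operators are conformally
invariant. If $g$ is Riemannian, then the complex is elliptic.
\end{theorem}

\noindent{\bf Proof:}
Differentiating $\tr_g\cB^g=0$ gives $\tr Bh=\langle\cB,h\rangle=0$, so $B$
has values in $S^2_0T^*$. The equation $\cB=0$ is preserved by conformal
rescalings and by local diffeomorphisms. Hence $B(\omega g)=0$ and
$B(\cL_Xg)=0$ for all functions $\omega$ and vector fields $X$, and so
$BK_0=0$. For $\widehat g=e^{2\Upsilon}g$ we have
\[
K_0^{\widehat g}X=e^{2\Upsilon}K_0^gX,\qquad
B^{\widehat g}(e^{2\Upsilon}h)=e^{(2-n)\Upsilon}B^gh,
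\]
the first by the Leibniz rule and the second by applying \eqref{cov} to
$g+th$. The adjoint of the first identity is the equality of 1-forms
$(K_0^{\widehat g})^*(e^{(2-n)\Upsilon}k)=e^{-n\Upsilon}(K_0^g)^*k$. Thus all
three operators are conformally invariant.

We turn to self-adjointness. For symmetric 2-tensors $H,F$ on the domain of
$g_+$, and with all operations taken with respect to $g_+$, put
\[
EH=\Ric'H+nH,\qquad q(H,F)=\langle EH,F\rangle-\tfrac12(\tr EH)(\tr F).
\]
By \eqref{ric}, $\tr\Ric'H=\nabla^a\nabla^bH_{ab}-\Delta\tr H$. Moving one
derivative onto $F$ in each second order term, we find that, modulo a
divergence,
\begin{align*}
2q(H,F)\equiv{}&\nabla^cF^{ab}\,\nabla_cH_{ab}-2\nabla^cF^{ab}\,\nabla_aH_{bc}
-\nabla^a\tr F\;\nabla_a\tr H\\
&+\nabla_aF^{ab}\,\nabla_b\tr H+\nabla_aH^{ab}\,\nabla_b\tr F\\
&+2n\langle H,F\rangle-n\tr H\,\tr F .
\end{align*}
The right side is symmetric in $H$ and $F$. This gives the usual Green's
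identity
\begin{equation}\label{green}
q(H,F)-q(F,H)=\Div V,
\end{equation}
where $V$ is a linear combination of contractions of $F\otimes\nabla H$ and
$H\otimes\nabla F$. No derivatives were commuted, so \eqref{green} holds
exactly, even though $g_+$ is only approximately Einstein.

Now let $h,k$ be compactly supported symmetric 2-tensors on $M$. Choose
$\epsilon>0$ so that $g_x$ is non-degenerate near their supports for
$0\leq x\leq\epsilon$. Put $h_+=\partial_t|_{t=0}(g+th)_+$, and define $k_+$
likewise. By naturality, $h_+$ and $k_+$ are supported over the supports of
$h$ and $k$. Differentiating \eqref{def} and the formula for $g_+$ gives
\[
Eh_+=x^{n-2}\bigl(Bh+O(x)\bigr),\qquad k_+=x^{-2}\bigl(k+O(x)\bigr).
\]
To form $q(h_+,k_+)$ we contract these tensors using $g_+^{-1}$ twice, which
contributes a factor $x^4$. Since $dv_{g_+}=x^{-n-1}dx\,dv_{g_x}$, we obtain
\[
q(h_+,k_+)\,dv_{g_+}=\bigl(x^{-1}b(h,k)+O(1)\bigr)\,dx\,dv_g ,
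\]
where $b(h,k)=\langle Bh,k\rangle_g-\frac12(\tr_gBh)(\tr_gk)$.

Take $H=h_+$ and $F=k_+$ in \eqref{green}, multiply by $x^{-n-1}dv_{g_x}$, and
integrate over $M$ at fixed $x$. The tangential part of the divergence
integrates to zero, leaving
\[
\frac1x\int_M\bigl(b(h,k)-b(k,h)\bigr)\,dv_g+O(1)
=\frac{d}{dx}\int_M dx(V)\,x^{-n-1}dv_{g_x}.
\]
By the form of $V$, the integral on the right is an integer power of $x$ times
a smooth function on $[0,\epsilon]$. It is therefore a polynomial in $x^{-1}$
plus a smooth function, and its derivative has no $x^{-1}$ term. Hence
\begin{equation}\label{sym}
\int_Mb(h,k)\,dv_g=\int_Mb(k,h)\,dv_g .
\end{equation}
For trace-free $h$ and $k$ this says that $B^*=B$. It follows that
$K_0^*B=(BK_0)^*=0$, so \eqref{seq} is a formally self-adjoint complex.

Finally, let $g$ be Riemannian. Fix a covector $\xi\neq0$, and form leading
symbols by substituting $\xi$ for $\nabla$. The map $\sigma(K_0)$ is
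injective, since
\[
\langle\sigma(K_0)X,\xi\otimes X\rangle
=|\xi|^2|X|^2+(1-\tfrac2n)\langle\xi,X\rangle^2 .
\]
Up to sign $\sigma(K_0^*)$ is its transpose. So $\sigma(K_0^*)$ is surjective,
and its kernel
\[
N=\{h\in S^2_0T^*:\ \xi^ah_{ab}=0\}
\]
is the orthogonal complement of $\im\sigma(K_0)$. For $h\in N$ only the first
term of \eqref{ric} contributes to the symbol, so
$\sigma(\Ric')h=-\frac12|\xi|^2h$. This is trace-free, and so \eqref{lead}
shows that $B$ has order $n$, with
\begin{equation}\label{symb}
\sigma(B)h=-\frac{|\xi|^n}{2(n-2)c_n}\,h\qquad(h\in N).
\end{equation}
Also $\sigma(B)$ vanishes on $\im\sigma(K_0)$, because $BK_0=0$. Thus
$\sigma(B)$ is a non-zero multiple of the orthogonal projection onto $N$. Its
kernel is $\im\sigma(K_0)$ and its image is $\ker\sigma(K_0^*)$, which
completes the proof of ellipticity.
\quad$\Box$

\medskip
\noindent{\bf Remarks:}
The covariance \eqref{cov} is itself a consequence of \eqref{sym}. The proof
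of \eqref{sym} used only \eqref{ric} and \eqref{def}, so it is valid at every
metric, obstruction-flat or not. Since $\tr Bh=\langle\cB,h\rangle$, and in
particular $\tr B(\omega g)=0$, we have
\[
b(h,\omega g)=(1-\tfrac n2)\,\omega\langle\cB,h\rangle,\qquad
b(\omega g,h)=\langle B(\omega g),h\rangle .
\]
So \eqref{sym} gives $B(\omega g)=(1-\frac n2)\omega\cB$ for compactly
supported $\omega$, and hence by locality for all $\omega$. Along the path
$e^{2t\Upsilon}g$ this reads $\partial_t\cB=(2-n)\Upsilon\cB$, which
integrates to \eqref{cov}.

Formula \eqref{lead} was used only to find the order of $B$ and \eqref{symb}.
These too can be read from \eqref{def}. With dots for $x$-derivatives and
traces taken using $g_x$, the tangential part of \eqref{def}, multiplied by
$2x$, is (cf.\ \cite[(2.4)]{GrH})
\begin{multline*}
-x\ddot g_x+(n-1)\dot g_x+(\tr\dot g_x)g_x+2x\Ric(g_x)\\
+x\,\dot g_xg_x^{-1}\dot g_x-\tfrac x2(\tr\dot g_x)\dot g_x
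=2x^{n-1}\cB+O(x^n).
\end{multline*}
Let $h_j$ be the variation of $g_j$ in the direction $h=h_0$. For
$j=2,4,\dots,n$, the variation of the coefficient of $x^{j-1}$ is
\[
j(n-j)h_j+j(\tr_g h_j)g+2\Ric'h_{j-2}+\dots=
\begin{cases}0,&j<n,\\ 2Bh,&j=n.\end{cases}
\]
The omitted terms are of order zero in $h_{j-2}$ and of order at most two in
$h_0,\dots,h_{j-4}$. For $j<n$ the first two terms determine $h_j$
algebraically, so by induction $h\mapsto h_j$ has order at most $j$. The same
induction shows that its symbol acts on $N$ as a scalar $a_j$, where $a_0=1$
and $j(n-j)a_j=|\xi|^2a_{j-2}$. For $j=n$, taking the trace-free part removes
$h_n$. When $\cB=0$ it follows that $B$ has order at most $n$, and that
$2\sigma(B)=-|\xi|^2a_{n-2}$ on $N$. The product of $j(n-j)$ over
$j=2,4,\dots,n-2$ is $(n-2)c_n$, so this is \eqref{symb}. Thus the only fact
about the obstruction tensor needed for Theorem~\ref{main} is its definition
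\eqref{def}.

\begin{thebibliography}{99}

\bibitem{AV} A.~G. Ache and J.~A. Viaclovsky, \emph{Obstruction-flat
asymptotically locally Euclidean metrics}, Geom. Funct. Anal. \textbf{22}
(2012), 832--877.

\bibitem{An} M.~T. Anderson, \emph{$L^2$ curvature and volume renormalization
of AHE metrics on 4-manifolds}, Math. Res. Lett. \textbf{8} (2001), 171--188.

\bibitem{BG} T.~P. Branson and A.~R. Gover, \emph{The conformal deformation
detour complex for the obstruction tensor}, Proc. Amer. Math. Soc.
\textbf{135} (2007), 2961--2965; arXiv:math/0605192.

\bibitem{CY} J.~S. Case and Z. Yan, \emph{Formal self-adjointness of a family
of conformally invariant bidifferential operators}, arXiv:2405.09532.

\bibitem{De} E. Delay, \emph{Natural potentials for TT tensors,
divergence-free symmetric tensors and linearised relativistic initial data},
arXiv:2611.09303.

\bibitem{FGast} C. Fefferman and C.~R. Graham, \emph{Conformal invariants},
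in: \'Elie Cartan et les math\'ematiques d'aujourd'hui, Ast\'erisque, hors
s\'erie (1985), 95--116.

\bibitem{FGQ} C. Fefferman and C.~R. Graham, \emph{$Q$-curvature and
Poincar\'e metrics}, Math. Res. Lett. \textbf{9} (2002), 139--151;
arXiv:math/0110271.

\bibitem{GG} J. Gasqui and H. Goldschmidt, \emph{D\'eformations
infinit\'esimales des structures conformes plates}, Progr. Math. \textbf{52},
Birkh\"auser, 1984.

\bibitem{GrH} C.~R. Graham and K. Hirachi, \emph{The ambient obstruction
tensor and $Q$-curvature}, in: AdS/CFT correspondence: Einstein metrics and
their conformal boundaries, IRMA Lect. Math. Theor. Phys. \textbf{8}, Eur.
Math. Soc., 2005, 59--71; arXiv:math/0405068.

\bibitem{GZ} C.~R. Graham and M. Zworski, \emph{Scattering matrix in conformal
geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{HSS} S. de Haro, K. Skenderis and S.~N. Solodukhin,
\emph{Holographic reconstruction of spacetime and renormalization in the
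AdS/CFT correspondence}, Comm. Math. Phys. \textbf{217} (2001), 595--622.

\bibitem{Ma} Y. Matsumoto, \emph{A GJMS construction for 2-tensors and the
second variation of the total $Q$-curvature}, Pacific J. Math. \textbf{262}
(2013), 437--455; arXiv:1202.3227.

\end{thebibliography}

\end{document}
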